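\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\gr}{\mathsf{d}}
\newcommand{\wto}{\rightharpoonup}

\title[A short proof of atomistic-to-continuum convergence for crack growth]{A short proof of the atomistic-to-continuum limit for quasi-static brittle crack growth}
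\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedrich and Seutter showed that the time-discrete evolutions of a triangular mass-spring system with irreversible bond breaking converge to a quasi-static crack evolution in the sense of Francfort and Marigo. We give a short and self-contained proof of their theorem. The main simplification concerns global stability. We write a competitor as the sum of a function which hardly jumps on the existing crack and finitely many functions cut off along level sets of earlier displacements, and we discretize the summands separately. No fine covering and no density theorem is needed, and the same decomposition identifies the $\sigma$-limit of the atomistic cracks. We also make explicit a mild condition on the Dirichlet boundary, and show that the theorem is false without it.
\end{abstract}

\maketitle

\section{Introduction}

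According to {\sc Griffith} \cite{Gri}, a crack advances when the elastic energy it releases pays for the new surface. {\sc Francfort and Marigo} \cite{FM} turned this principle into an evolution problem in which the crack path is an unknown: cracks do not heal, the state is globally stable at each time, and the energy changes by the work of the loading. Solutions were constructed by time discretization in \cite{DT,FL,DFT}; see \cite{BFM} for a survey. The hard step is to show that stability survives the limit. For this purpose {\sc Francfort and Larsen} \cite{FL} devised the \emph{jump transfer}, which moves the jumps of a competitor from the limiting crack onto the approximating cracks.

Variants of the jump transfer underlie the convergence proofs for phase-field \cite{Gia,DF2}, finite element \cite{GP1,CFS}, and eigenfracture \cite{DF1} approximations. An alternative route through $\Gamma$-convergence and integral representation is due to {\sc Giacomini and Ponsiglione} \cite{GP}, see also \cite{CF}. Building on the model of \cite{BFS} and the static analysis in \cite{FSch}, {\sc Friedrich and Seutter} \cite{FS} obtained a quasi-static crack evolution as the limit of an atomistic system. They consider anti-plane displacements of a triangular lattice in which a bond stretched beyond a threshold remembers its largest opening. As the lattice spacing and the time step vanish, displacements, cracks, and energies converge to those of an evolution for the functional
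\[
\int_\Omega \Phi(\nabla u)\dd x+\int_K\varphi(\nu_K)\dd\Ha ,
\]
with $\Phi$ quadratic and $\varphi$ a crystalline norm. Their proof uses several discontinuous interpolations, two notions of set convergence, and a density theorem in $SBV$. Its core is a jump transfer in the squares of a Besicovitch covering, followed by a count of the triangles met by the resulting curves.

The aim of this paper is a simpler proof of the same result (Theorem~\ref{main}). It rests on the following observation. Up to a set of small length, the limiting crack consists of finitely many compact pieces, each lying on a $C^1$ graph and on the boundary of a level set $E_i$ of an earlier displacement. Given a competitor $\phi$, a reflection across the $i$-th graph gives a function $h_i$ which hardly jumps and whose trace on the $i$-th piece is the jump of $\phi$. Then
\begin{equation}\label{idea}
\phi=\phi_0+\sum\nolimits_i h_i\chi_{E_i},
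\end{equation}
where $\phi_0$ does not jump on the pieces. We sample $\phi_0$ and $h_i$ on the lattice and replace $E_i$ by the corresponding atomistic level set, which cuts almost only bonds that are already broken. Since \eqref{idea} is an identity, the discrete gradients converge strongly however large the gradients of the $h_i$ are. Thus nothing has to be glued, no thin rectangles are needed, and the sets $E_i$ take care of cracks on the Dirichlet boundary. The same level sets give the lower bound for the surface energy, and \eqref{idea} gives the $\sigma$-limit. We use neither $\sigma^p$-convergence nor any theorem on $\sigma$-convergence. Apart from basic calculus in $BV$, the only substantial external result is Ambrosio's compactness theorem.

Several ingredients are borrowed. Reflections, and level sets chosen by a coarea argument, come from \cite{FL}; our contribution is to combine them through \eqref{idea}. Transferring jumps only onto bonds with large memory is an idea of \cite{Gia2,FS}. Averaging over translations of the lattice goes back to {\sc Chambolle} \cite{Cha}, after {\sc Gobbino} \cite{Gob}. The description of the crack as a union of jump sets, the use of Helly's theorem, and the comparison arguments behind the two energy inequalities follow \cite{DT,FL,DFT}.

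One hypothesis needs a comment. We assume that the relative boundary of the Dirichlet part has zero length, see \eqref{geom}. This is not listed in \cite{FS}, but it is weaker than the assumption made explicitly in the later papers \cite{CF,DF2}, and Remark~\ref{counter} shows that the theorem fails if it is dropped.

Section~\ref{sec:model} contains the model and the result, and Section~\ref{sec:prel} some preliminaries. In Section~\ref{sec:conv} we construct the limiting evolution and prove the theorem, assuming a stability result which is established in Section~\ref{sec:stab}.

\section{Model and main result}\label{sec:model}

We recall the setting of \cite{FS}, directly in rescaled variables.

\subsection*{The atomistic model}
Let $U\subset\Omega\subset\R^2$ be bounded open Lipschitz sets. The Dirichlet boundary is $\partial_DU:=\partial U\cap\Omega$, and we assume
\begin{equation}\label{geom}
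\Ha\big(\overline{\partial_DU}\setminus\partial_DU\big)=0 .
\end{equation}
This holds if $\partial_DU$ is a finite union of arcs. It also holds if $\Omega\setminus\overline U$ is Lipschitz, as in \cite{CF,DF2}: the disjoint sets $U$ and $\Omega\setminus\overline U$ and their union cannot all have density $1/2$ at the same point.

Set $\bv_1=(1,0)$, $\bv_2=(1/2,\sqrt3/2)$, $\mathcal V=\{\bv_1,\bv_2,\bv_2-\bv_1\}$, and $\mathcal L=\Z\bv_1+\Z\bv_2$, and let $\eps_n\to0$. The \emph{nodes} are the points of $\mathcal N_n:=\eps_n\mathcal L\cap\Omega$, and those outside $U$ are called \emph{clamped}. A \emph{bond} is a segment $e=[x_e,x_e+\eps_n\bv]$, $\bv\in\mathcal V$, whose endpoints are nodes. For $v\colon\mathcal N_n\to\R$ we put
\[
D_ev:=\eps_n^{-1}\big(v(x_e+\eps_n\bv)-v(x_e)\big).
\]
Let $\mathcal T_n$ be the set of lattice triangles with vertices in $\mathcal N_n$. By $\tilde v$ we denote the interpolation of $v$ which is affine on these triangles and zero elsewhere. We say that $v_n$ \emph{AC-converges} to $v$ if $\tilde v_n\to v$ in $L^1(\Omega)$.

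The pair potential $W$ enters through the even function $\Psi(s)=W(\sqrt{1+s^2})$. As in \cite{FS}, $\Psi$ is $C^2$ and Lipschitz, nondecreasing on $[0,\infty)$, and zero only at $0$, with $\Psi''(0)=\mu>0$ and $\lim_{s\to\infty}\Psi(s)=\kappa\in(0,\infty)$.

\subsection*{Memory and incremental minimization}
Fix a threshold $R>0$, a boundary datum $g\in W^{1,1}(0,T;W^{2,\infty}(\Omega))$, and time steps $\delta_n\to0$ with $T/\delta_n\in\mathbb N$. Let $t_n^k=k\delta_n$. Given displacements $u_n^0,\dots,u_n^k$, the memory of a bond is
\[
m_e^k:=\begin{cases}M_e^k&\text{if }M_e^k>R,\\ 0&\text{otherwise,}\end{cases}
\qquad\text{where}\quad M_e^k:=\max_{j\le k}\eps_n^{1/2}|D_eu_n^j| ,
\]
and we set $m_e^{-1}:=0$. The energy at step $k$ is
\[
\E_n^k(v):=\eps_n\sum\nolimits_e\Psi\big(m_e^{k-1}\vee\eps_n^{1/2}|D_ev|\big),
\]
and $u_n^k$ minimizes $\E_n^k$ among all $v$ with $v=g(t_n^k)$ at the clamped nodes. Truncation at $\pm\|g\|_\infty$ increases no $|D_ev|$. Hence minimizers exist and can be chosen with $|u_n^k|\le\|g\|_\infty$. As in \cite[Lemma 4.1]{FS}, we work with such minimizers.

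For $t\in[t_n^k,t_n^{k+1})\cap[0,T]$ we write
\[
u_n(t):=u_n^k,\qquad g_n(t):=g(t_n^k),\qquad m_e(t):=m_e^k,\qquad \E_n(t):=\E_n^k(u_n^k).
\]
The \emph{broken} bonds are $B_n(t):=\{e\colon m_e(t)>0\}$. The crack $K_n(t)$ is the union of all segments that join the midpoints of two broken sides of a triangle in $\mathcal T_n$.

\subsection*{Main result}
Let $SBV^2(\Omega)$ be the space of $u\in SBV(\Omega)$ with $\nabla u\in L^2$ whose jump set $S(u)$ has finite length. Inclusions between rectifiable sets are understood up to $\Ha$-null sets, and $\nu$ denotes a unit normal to the set over which we integrate. Define
\[
\E(u,K):=\int_\Omega\Phi(\nabla u)\dd x+\int_K\varphi(\nu)\dd\Ha,\qquad
\Phi(z):=\frac{\mu}{\sqrt3}\sum_{\bv\in\mathcal V}|z\cdot\bv|^2,\qquad
\varphi(\nu):=\frac{2\kappa}{\sqrt3}\sum_{\bv\in\mathcal V}|\nu\cdot\bv| .
\]
Let $AD(g,H)$ be the set of $v\in SBV^2(\Omega)$ with $v=g$ on $\Omega\setminus\overline U$ and $S(v)\subset H$. A \emph{quasi-static crack evolution} is a map $t\mapsto(u(t),K(t))$, with $K(t)$ rectifiable of finite length and $u(t)\in AD(g(t),K(t))$, which has the following properties.
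\begin{itemize}
\item[(a)] \emph{Irreversibility:} $K(s)\subset K(t)$ for $s\le t$.
\item[(b)] \emph{Global stability:} $\E(u(t),K(t))\le\E(v,H)$ for all $t$, all rectifiable $H\supset K(t)$, and all $v\in AD(g(t),H)$.
\item[(c)] \emph{Energy balance:} $t\mapsto\E(u(t),K(t))$ is absolutely continuous, and its derivative is a.e.\ equal to
\[
\mathcal P(t):=\int_\Omega D\Phi(\nabla u(t))\cdot\nabla\partial_tg(t)\dd x .
\]
\end{itemize}
The notion of $\sigma$-convergence is recalled in Definition~\ref{sigma}. The following is \cite[Theorem 2.2]{FS}.

\begin{theorem}[Convergence of the atomistic evolutions]\label{main}
There are a subsequence (not relabeled) and a quasi-static crack evolution $t\mapsto(u(t),K(t))$ such that, for every $t\in[0,T]$,
\begin{itemize}
\item[(i)] $K_n(t)$ $\sigma$-converges to $K(t)$,
\item[(ii)] $u_n(t)$ AC-converges to $u(t)$ along a further subsequence depending on $t$,
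\item[(iii)] $\E_n(t)\to\E(u(t),K(t))$.
\end{itemize}
\end{theorem}

\begin{remark}[Condition \eqref{geom} cannot be omitted]\label{counter}
Let $T=1$, $g(t,x)=tx_1$, $\eps_n=2^{-n}$, and $U=(0,1)\times(-1,0)$. For an open set $J\subset(0,1)$ containing all dyadic rationals in $(0,1)$, consider the Lipschitz set
\[
\Omega=\{x\colon 0<x_1<1,\ -1<x_2<{\rm dist}(x_1,\R\setminus J)\},\qquad\text{so that}\quad\partial_DU=J\times\{0\}.
\]
All lattice points on $(0,1)\times\{0\}$ are clamped, so the atomistic evolution in $U$ can be taken independent of $J$. For $J=(0,1)$ the theorem applies. Along a subsequence, the energy at time $1$ of the bonds with an endpoint in $U$ therefore tends to $c:=\int_U\Phi(\nabla u(1))\dd x+\int_{K(1)}\varphi(\nu)\dd\Ha$. We have $c>0$, because $u(1)$ cannot be constant on $U$ without jumping on $\partial_DU$.

Keep this subsequence, and let $J$ have small measure $\eta$. Testing (b) with $g(t)\chi_{\Omega\setminus U}$ shows that every quasi-static crack evolution satisfies $\|\nabla u(t)\|_{L^2}^2\le C\eta$. By (c), its energy grows by at most $C\eta^{1/2}$. The atomistic energy grows from $0$ to at least $c-o(1)$, so (iii) fails for small $\eta$.
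\end{remark}

\section{Preliminaries}\label{sec:prel}

From now on we write $\eps$ for $\eps_n$, assume $\eps\le1$, and denote by $C$ various constants independent of $n$ and $t$. A \emph{graph} is a rotated copy of the graph of a Lipschitz $C^1$ function on $\R$, with its two sides labeled $+$ and $-$. We use the following facts from \cite[Chapters 3 and 4]{AFP}.
\begin{itemize}
\item \emph{Compactness.} If $\|v_n\|_\infty+\|\nabla v_n\|_{L^2}+\Ha(S(v_n))$ is bounded in $SBV^2(\Omega)$, then along a subsequence $v_n\to v$ in $L^1$ and $\nabla v_n\wto\nabla v$ in $L^2$, for some $v\in SBV^2(\Omega)$.
\item \emph{Traces.} A $BV$ function $v$ has one-sided traces $v^\pm$ on a graph $\Gamma$, and $S(v)\cap\Gamma=\{v^+\ne v^-\}$. The set $S(v)$ is covered by countably many graphs. Both statements hold up to $\Ha$-null sets.
\item \emph{Calculus.} The class $SBV^2\cap L^\infty$ is stable under sums, products, bi-Lipschitz changes of variables, and extension by zero from a Lipschitz set.
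\item \emph{Coarea.} For $v\in SBV$, almost every set $\{v>c\}$ has finite perimeter, and
$\int_\R\Ha(\partial^*\{v>c\}\setminus S(v))\dd c=\int|\nabla v|\dd x$.
\item \emph{Slicing.} Let $f\in SBV(\R^2)$, $\bv\in\mathcal V$, and $\partial_\bv f:=\nabla f\cdot\bv$. For a.e.\ $x$ such that $[x,x+\eps\bv]$ misses $S(f)$, we have $f(x+\eps\bv)-f(x)=\eps\int_0^1\partial_\bv f(x+s\eps\bv)\dd s$. By the area formula, a rectifiable set $\Sigma$ satisfies
\begin{equation}\label{area}
\big|\{x\colon[x,x+\eps\bv]\cap\Sigma\ne\emptyset\}\big|\le\eps\int_\Sigma|\nu\cdot\bv|\dd\Ha .
\end{equation}
\end{itemize}

\subsection{The elastic energy in terms of bonds}
Let $\Diamond_e$ be the rhombus formed by the two lattice triangles with side $e$. Its area is $\omega\eps^2$, where $\omega:=\sqrt3/2$. The rhombi of the bonds in a fixed direction do not overlap, and their union differs from $\Omega$ by a set of area $O(\eps)$. We equip $\Hil:=L^2(\R^2;\R^{\mathcal V})$ with the scalar product $\langle a,b\rangle:=\omega^{-1}\int a\cdot b\dd x$. A family $a=(a_e)_e$ is identified with the element of $\Hil$ whose $\bv$-component equals $a_e$ on $\Diamond_e$ for each bond $e$ in direction $\bv$, and is zero elsewhere. Then $\langle a,b\rangle=\eps^2\sum_ea_eb_e$.

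The continuum counterpart of $Dv=(D_ev)_e$ is $\gr v:=(\chi_\Omega\partial_\bv v)_{\bv\in\mathcal V}$. It satisfies $\int_\Omega\Phi(\nabla v)\dd x=\frac\mu2\|\gr v\|^2$, and $Dv\to\gr v$ in $\Hil$ for $v\in W^{2,\infty}(\Omega)$. For a set $F$ of bonds, $D^Fv$ is obtained from $Dv$ by setting the entries in $F$ to zero, and $F|_N$ is the set of bonds of $F$ contained in $N\subset\R^2$. A sequence $F_n$ is \emph{thin} if $\eps\#F_n$ is bounded. Its rhombi then have total area $O(\eps)$. Finally, let
\[
I_n(a):=\eps\sum\nolimits_e\Psi(\eps^{1/2}a_e).
\]

\subsection{Compactness and semicontinuity}

\begin{lemma}[Linearization]\label{lin}
Let $a_n$ be families indexed by the bonds, with $a_n\wto a$ in $\Hil$. Then $\liminf_nI_n(a_n)\ge\frac\mu2\|a\|^2$ and $\eps^{-1/2}\Psi'(\eps^{1/2}a_n)\wto\mu a$. If $a_n\to a$ strongly, then $I_n(a_n)\to\frac\mu2\|a\|^2$.
\end{lemma}

\begin{proof}
The functions $p(s)=\Psi(s)^{1/2}/|s|$ and $q(s)=\Psi'(s)/s$ are bounded and continuous, with $p(0)^2=\mu/2$ and $q(0)=\mu$. As $\eps^{1/2}a_n\to0$ in measure, $p(\eps^{1/2}a_n)$ and $q(\eps^{1/2}a_n)$ converge boundedly in measure to $p(0)$ and $q(0)$. Multiplication by such factors preserves weak and strong convergence. It remains to note that $I_n(a_n)=\|p(\eps^{1/2}a_n)a_n\|^2$.
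\end{proof}

\begin{lemma}[Compactness]\label{comp}
Let $v_n\colon\mathcal N_n\to\R$ be uniformly bounded, let $F_n$ be thin, and let $D^{F_n}v_n$ be bounded in $\Hil$. Then, along a subsequence, $v_n$ AC-converges to some $v\in SBV^2(\Omega)\cap L^\infty(\Omega)$, and $D^{F_n}v_n\wto\gr v$.
\end{lemma}

\begin{proof}
Only $O(1/\eps)$ lattice triangles meet $\partial\Omega$ or have a side in $F_n$. Let $\hat v_n$ be zero on these and equal to $\tilde v_n$ elsewhere in $\Omega$. Then $\Ha(S(\hat v_n))\le C$. Moreover, $\gr\hat v_n$ equals $D^{F_n}v_n$ outside a set of area $O(\eps)$, on which it vanishes. Apply the compactness theorem to $\hat v_n$. Changing a bounded sequence on sets of vanishing area affects neither of the two limits.
\end{proof}

\subsection{Convergence of sets}
Let $P(\Omega)$ be the set of characteristic functions of sets of finite perimeter in $\Omega$. Given rectifiable sets $K_n$, define
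\[
\mathcal H_n^-(\chi,A):=\Ha\big((S(\chi)\setminus K_n)\cap A\big)\qquad\text{for }\chi\in P(\Omega)\text{ and }A\subset\Omega\text{ open}.
\]

\begin{definition}[$\sigma$-convergence, \cite{GP}]\label{sigma}
The sets $K_n$ $\sigma$-converge to $K$ if, for every open $A\subset\Omega$, the functionals $\mathcal H_n^-(\cdot,A)$ $\Gamma$-converge in $L^1(\Omega)$ to $\chi\mapsto\int_{S(\chi)\cap A}h^-(x,\nu)\dd\Ha$, and $K$ is the largest rectifiable subset of $\Omega$ on which $h^-(x,\nu_K(x))=0$ holds $\Ha$-a.e.
\end{definition}

We will check this with the explicit density $h^-=\chi_{\Omega\setminus K}$, that is, we will show
\begin{equation}\label{gamma}
\Gamma\text{-}\lim_n\mathcal H_n^-(\chi,A)=\Ha\big((S(\chi)\setminus K)\cap A\big).
\end{equation}

\section{Convergence of the evolutions: proof of Theorem \ref{main}}\label{sec:conv}

\subsection{Estimates for the time-discrete evolution}
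We introduce the elastic strain, the stress, and the crack energy,
\[
G_n(t):=D^{B_n(t)}u_n(t),\qquad Q_n(t):=\eps^{-1/2}\Psi'(\eps^{1/2}G_n(t)),\qquad\lambda_n(t):=\eps\sum\nolimits_e\Psi(m_e(t)),
\]
and the energy with updated memory, $\E_n(v;t):=\eps\sum_e\Psi(m_e(t)\vee\eps^{1/2}|D_ev|)$. For $t\in[t_n^k,t_n^{k+1})$ we have $\E_n(\cdot\,;t)\ge\E_n^k$, with equality at $u_n^k$. Therefore
\begin{equation}\label{min}
\E_n(t)=I_n(G_n(t))+\lambda_n(t)\le\E_n(v;t)\quad\text{whenever $v=g_n(t)$ at the clamped nodes.}
\end{equation}

\begin{lemma}[Energy estimate]\label{energy}
For all $t\in[0,T]$ we have $\E_n(t)+\|G_n(t)\|+\|Q_n(t)\|+\eps\#B_n(t)\le C$ and
\begin{equation}\label{upper}
\E_n(t)\le\E_n(0)+\int_0^t\langle Q_n(\tau),D\partial_tg(\tau)\rangle\dd\tau+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\eps^{1/2}|G_n|\le R$, $s^2\le C\Psi(s)$ for $|s|\le R$, and $|\Psi'(s)|\le C|s|$. Since also $\Psi(m_e)\ge\Psi(R)>0$ on broken bonds,
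\begin{equation}\label{coer}
\|G_n(t)\|^2+\|Q_n(t)\|^2+\eps\#B_n(t)\le C\E_n(t).
\end{equation}
Let $s=t_n^k$, $s'=t_n^{k+1}$, and $\gamma_k:=\int_s^{s'}\|\partial_tg\|_{W^{2,\infty}}\dd\tau$. Then $b:=D(g(s')-g(s))$ satisfies $|b_e|\le C\gamma_k$. We compare $u_n^{k+1}$ with $u_n^k+g(s')-g(s)$. On a bond in $B_n(s)$ we have $\eps^{1/2}|D_eu_n^k|\le m_e^k$, so the value of $\Psi$ increases by at most $C\eps^{1/2}\gamma_k$. On the other bonds we use Taylor's formula. This gives
\[
\E_n(s')\le\E_n(s)+\langle Q_n(s),b\rangle+C\gamma_k^2+C\eps^{1/2}\gamma_k\,\eps\#B_n(s).
\]
By \eqref{coer}, $1+\E_n(s')\le(1+C\gamma_k)(1+\E_n(s))$. As $\sum_k\gamma_k\le C$ and $\E_n(0)\le\E_n^0(g(0))\le C$, the bounds follow. Summing over $k$ and using $\max_k\gamma_k\to0$, we get \eqref{upper}.
\end{proof}

\subsection{The limiting crack}
The functions $w_n(t):=u_n(t)-g_n(t)$ vanish at the clamped nodes. We first choose the subsequence in Theorem~\ref{main}.

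\begin{lemma}[Limits of past displacements]\label{helly}
There are a subsequence (not relabeled) and sets $\W(t)\subset SBV^2(\Omega)\cap L^\infty(\Omega)$, increasing in $t$, with the following properties. Every AC-cluster point of $(w_n(t))_n$ lies in $\W(t)$. Every $w\in\W(t)$ vanishes on $\Omega\setminus\overline U$ and is the AC-limit of the whole sequence $(w_n(s_n))_n$ for suitable $s_n\le t$.
\end{lemma}

\begin{proof}
The function $d_n(t,z):=\min_{s\le t}\|z-\tilde w_n(s)\|_{L^1(\Omega)}$ is nonincreasing in $t$ and $1$-Lipschitz in $z\in L^1(\Omega)$. Apply Helly's theorem for each $z$ in a countable dense set, and take a diagonal subsequence. Then $d_n(t,z)$ converges for all $t$ and $z$. Set $\W(t):=\{z\colon\lim_nd_n(t,z)=0\}$. Its elements belong to $SBV^2(\Omega)\cap L^\infty(\Omega)$ by Lemmas~\ref{comp} and~\ref{energy}, and the other properties are immediate.
\end{proof}

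Fix $t$. We call a compact set $Z\subset\Omega$ a \emph{piece} if it lies on a graph and
\[
w^-<a<b<w^+\quad\Ha\text{-a.e.\ on }Z
\]
for some numbers $0<a<b$ and some $w$ with $w\in\W(t)$ or $-w\in\W(t)$. The bonds with large memory are
\[
L_n(t):=\{e\colon m_e(t)>\eps^{-1/4}\}\subset B_n(t).
\]
For $E_n\subset\mathcal N_n$, let $\partial E_n$ be the set of bonds with exactly one endpoint in $E_n$.

\begin{lemma}[Level sets]\label{cut}
Let $Z$ be a piece, let $N_r$ be its open $r$-neighborhood, and let a subsequence be given. Then there are a set $E\subset U$ of finite perimeter, with $\chi_E^+=1$ and $\chi_E^-=0$ $\Ha$-a.e.\ on $Z$, and sets $E_n\subset\mathcal N_n\cap U$ such that, along the subsequence,
\begin{gather}
\big|\{x\in\Omega\colon\tilde\chi_{E_n}(x)\ne\chi_E(x)\}\big|\to0,\label{cut1}\\
\lim_{r\to0}\,\liminf_n\,\eps\,\#\big(\partial E_n\setminus L_n(t)\big)|_{N_r}=0.\label{cut2}
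\end{gather}
\end{lemma}

\begin{proof}
Let $w,a,b$ belong to $Z$, and let $v_n=\pm w_n(s_n)$, $s_n\le t$, AC-converge to $w$. Put
\[
p_r(c):=\liminf_n\,\eps\,\#\big(\partial\{v_n>c\}\setminus L_n(t)\big)|_{N_r}.
\]
A bond $e$ lies in $\partial\{v_n>c\}$ for an interval of levels $c$ of length $\eps|D_ev_n|$. Outside $B_n(t)$, $Du_n(s_n)$ coincides with $G_n(s_n)$. On $B_n(t)\setminus L_n(t)$, it is bounded by $\eps^{-3/4}$. By Fatou's lemma, the Cauchy--Schwarz inequality, and Lemma~\ref{energy},
\[
\int_a^bp_r(c)\dd c\le\liminf_n\,\eps^2\!\!\sum_{e\subset N_r,\ e\notin L_n(t)}\!\!|D_ev_n|\le\liminf_n\,C\big(|N_{2r}|^{1/2}+\eps^{1/4}\big)=C|N_{2r}|^{1/2}.
\]
Now $|N_{2r}|\to|Z|=0$, and $p_r$ is monotone in $r$. Hence $p_r(c)\to0$ for a.e.\ $c\in(a,b)$. Choose such a level for which, in addition, $E:=\{w>c\}$ has finite perimeter and $|\{w=c\}|=0$. Set $E_n:=\{v_n>c\}$. Then \eqref{cut2} holds, and $\chi_E$ has the stated traces. Since $c>0$, we have $E\subset U$ up to a null set, and $E_n$ contains no clamped node.

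The triangles of $\mathcal T_n$ without a side in $B_n(t)$ cover $\Omega$ up to area $O(\eps)$, and $\tilde v_n$ oscillates by at most $C\eps^{1/2}$ on each of them. As $\tilde v_n\to w$ in measure and $w\ne c$ a.e., \eqref{cut1} follows.
\end{proof}

Consider the measures $\beta_n(t):=\eps\sum_e\Psi(m_e(t))\delta_{x_e}$ on $\overline\Omega$, whose total mass is $\lambda_n(t)\le C$.

\begin{proposition}[Crack set and lower bound]\label{crack}
There are rectifiable sets $K(t)\subset\Omega$ of finite length, increasing in $t$, such that $K(t)$ is a countable disjoint union of pieces and $S(w)\subset K(t)$ for all $w\in\W(t)$. Every weak$^*$ cluster point $\beta$ of $(\beta_n(t))_n$ satisfies
\begin{equation}\label{lower}
\int_{K(t)}\varphi(\nu)\dd\Ha\le\beta(K(t)).
\end{equation}
In particular, $\int_{K(t)}\varphi(\nu)\dd\Ha\le\liminf_n\lambda_n(t)$.
\end{proposition}

\begin{proof}
Take a subsequence along which $\beta_n(t)$ converges to $\beta$. Let $Z$ be a piece, let $E,E_n$ be given by Lemma~\ref{cut}, and let $N_r\Subset\Omega$. For a bond $e$ in direction $\bv$, the function $|\partial_\bv\tilde\chi_{E_n}|$ equals $1/\eps$ on $\Diamond_e\cap N_r$ if $e\in\partial E_n$, and $0$ otherwise. We use the lower semicontinuity of the variation in each direction $\bv$ on $N_{r/2}$, and the identity $\varphi(\nu)=\frac\kappa\omega\sum_\bv|\nu\cdot\bv|$. Since $\Psi(\eps^{-1/4})\to\kappa$, we obtain
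\[
\int_Z\varphi(\nu)\dd\Ha\le\liminf_n\,\kappa\eps\,\#(\partial E_n)|_{N_r}\le\beta(\overline{N_r})+\liminf_n\,\kappa\eps\,\#\big(\partial E_n\setminus L_n(t)\big)|_{N_r}.
\]
Letting $r\to0$ gives $\int_Z\varphi(\nu)\dd\Ha\le\beta(Z)$.

Now let $K$ be the union of the jump sets of countably many $w\in\W(t)$. At a jump point, one of the two traces is nonzero. After changing the sign of $w$ and relabeling the sides if necessary, we thus have $w^-<a<b<w^+$ with rational $0<a<b$. By inner regularity, $K$ is therefore a countable disjoint union of pieces, once a null set is discarded. Summing over the pieces shows \eqref{lower} for $K$. In particular, $\Ha(K)\le C$.

The class of these sets $K$ is closed under countable unions, so it contains a set $K(t)$ of maximal length. By maximality, $S(w)\subset K(t)$ for all $w\in\W(t)$. Since $\W(t)$ is increasing, so is $K(t)$.
\end{proof}

\subsection{Conclusion}
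The remaining ingredient is the following result, proved in Section~\ref{sec:stab}.

\begin{theorem}[Stability]\label{stab}
Let $t\in[0,T]$, and let $\psi\in SBV^2(\Omega)$ with $\psi=g(t)$ on $\Omega\setminus\overline U$.
\begin{itemize}
\item[(i)] We have $\displaystyle\limsup_nI_n(G_n(t))\le\int_\Omega\Phi(\nabla\psi)\dd x+\int_{S(\psi)\setminus K(t)}\varphi(\nu)\dd\Ha$.
\item[(ii)] If $t=0$, then $\limsup_n\E_n(0)\le\E(\psi,S(\psi))$.
\item[(iii)] For $K_n=K_n(t)$, all $\chi\in P(\Omega)$, and all open $A\subset\Omega$, we have
\[
\Gamma\text{-}\limsup_n\mathcal H_n^-(\chi,A)\le\Ha\big((S(\chi)\setminus K(t))\cap A\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: The limiting evolution.} Take the subsequence from Lemma~\ref{helly} and the sets $K(t)$ from Proposition~\ref{crack}. Then (a) holds. Fix $t$. By Lemmas~\ref{comp} and~\ref{energy}, every subsequence has a further subsequence along which $u_n(t)$ AC-converges to some $u$ and $G_n(t)\wto\gr u$. For each such limit, $u-g(t)\in\W(t)$, and hence $u\in AD(g(t),K(t))$. We choose one of these limits as $u(t)$, which gives assertion (ii).

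\emph{Step 2: Global stability.} Let $u$ be any limit as in Step~1, let $H\supset K(t)$, and let $v\in AD(g(t),H)$. By Lemma~\ref{lin} and Theorem~\ref{stab}(i),
\[
\int_\Omega\Phi(\nabla u)\dd x\le\int_\Omega\Phi(\nabla v)\dd x+\int_{H\setminus K(t)}\varphi(\nu)\dd\Ha .
\]
This proves (b). It also shows that $u$ minimizes the elastic energy on the convex set $AD(g(t),K(t))$. As $\Phi$ is strictly convex, $\nabla u=\nabla u(t)$. Consequently, along the whole sequence,
\begin{equation}\label{weak}
G_n(t)\wto\gr u(t)\qquad\text{and}\qquad Q_n(t)\wto\mu\,\gr u(t).
\end{equation}

\emph{Step 3: Upper energy inequality.} Write $\E(t):=\E(u(t),K(t))$, and note that $\mathcal P(t)=\mu\langle\gr u(t),\gr\partial_tg(t)\rangle$. By \eqref{weak}, the integrand in \eqref{upper} converges to $\mathcal P(\tau)$ for a.e.\ $\tau$. It is dominated by $C\|\partial_tg(\tau)\|_{W^{2,\infty}}$. Theorem~\ref{stab}(ii) with $\psi=u(0)$ gives $\limsup_n\E_n(0)\le\E(0)$. Together with Lemma~\ref{lin} and Proposition~\ref{crack}, this yields
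\begin{equation}\label{chain}
\E(t)\le\liminf_n\E_n(t)\le\limsup_n\E_n(t)\le\E(0)+\int_0^t\mathcal P(\tau)\dd\tau .
\end{equation}

\emph{Step 4: Energy balance.} Let $s<t$ and $\Delta:=\gr g(t)-\gr g(s)$. Testing (b) at time $s$ with $v=u(t)-g(t)+g(s)$ and $H=K(t)$, we find
\begin{equation}\label{back}
\E(t)-\E(s)\ge\mu\langle\gr u(t),\Delta\rangle-\tfrac\mu2\|\Delta\|^2 .
\end{equation}
Since $\|\gr u(t)\|\le C$, the function $\E(t)+C\int_0^t\|\partial_tg\|_{W^{2,\infty}}\dd\tau$ is nondecreasing. By Lebesgue's theorem on monotone functions, $\E$ is differentiable a.e.\ and $\E(t)-\E(0)\ge\int_0^t\E'\dd\tau$. Dividing \eqref{back} by $t-s$ and letting $s\uparrow t$ gives $\E'\ge\mathcal P$ a.e. Hence equality holds throughout \eqref{chain}. This proves (c) and assertion (iii).

\emph{Step 5: $\sigma$-convergence.} Fix $t$ and write $K=K(t)$, $K_n=K_n(t)$. In view of Theorem~\ref{stab}(iii), only the lower bound in \eqref{gamma} remains. Let $\chi_n\to\chi$ in $L^1(\Omega)$, with $\chi_n,\chi\in P(\Omega)$. Pass to a subsequence which realizes $\liminf_n\mathcal H_n^-(\chi_n,A)$ and along which $\beta_n(t)$ converges weakly$^*$ to some $\beta$. The total energy converges and both of its parts are lower semicontinuous, so $\lambda_n(t)\to\int_K\varphi(\nu)\dd\Ha$. By \eqref{lower}, $\beta$ is concentrated on $K$.

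Given $\theta>0$, choose a compact set $K'\subset K$ with $\beta(\overline\Omega\setminus K')\le\theta$, and let $A'\Subset A\setminus K'$ be open. Each segment of $K_n$ has length $\eps/2$ and ends on a broken bond. Each broken bond meets at most four segments and contributes at least $\eps\Psi(R)$ to $\beta_n(t)$. Thus $\limsup_n\Ha(K_n\cap A')\le C\beta(\overline{A'})\le C\theta$, and the lower semicontinuity of the perimeter gives
\[
\liminf_n\mathcal H_n^-(\chi_n,A)\ge\Ha(S(\chi)\cap A')-C\theta .
\]
Let $A'$ exhaust $A\setminus K'\supset A\setminus K$, and then let $\theta\to0$. This proves \eqref{gamma} and assertion (i).
\end{proof}

\section{Proof of the stability theorem}\label{sec:stab}

We say that $(v_n,F_n)$ \emph{recovers} $v\in SBV^2(\Omega)$ if $F_n$ is thin and $D^{F_n}v_n\to\gr v$ strongly in $\Hil$. Setting a strongly convergent sequence to zero on sets of vanishing area does not change its limit. Hence $F_n$ may be enlarged by any thin sequence, and \emph{recoveries can be added}: if $(v_n,F_n)$ and $(v_n',F_n')$ recover $v$ and $v'$, then $(v_n+v_n',F_n\cup F_n')$ recovers $v+v'$.

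\subsection*{Sampling on a shifted lattice}
Let $Y:=[0,1)\bv_1+[0,1)\bv_2$ be the unit cell, which has area $\omega$.

\begin{lemma}[Sampling]\label{sample}
Let $f\in SBV^2(\R^2)$, $\xi\in\R^2$, and let $\Sigma\subset S(f)$ be a Borel set. Suppose that for large $n$ the shifted bonds $e+\eps y$, $y\in\xi+Y$, meet $S(f)$ only in $\Sigma$. Then there are $y_n\in\xi+Y$ and $F_n$ such that $(f(\cdot+\eps y_n),F_n)$ recovers $f|_\Omega$ and
\[
\limsup_n\kappa\eps\#F_n\le\int_\Sigma\varphi(\nu)\dd\Ha .
\]
\end{lemma}

\begin{proof}
For $y\in\xi+Y$, let $F_n^y$ be the set of bonds $e$ such that $e+\eps y$ meets $S(f)$. For $e$ in direction $\bv$, let $a_e^y:=\int_0^1\partial_\bv f(x_e+\eps y+s\eps\bv)\dd s$. For a.e.\ $y$, slicing gives $D_ef(\cdot+\eps y)=a_e^y$ for all $e\notin F_n^y$. The cells $x+\eps(\xi+Y)$, $x\in\mathcal N_n$, are disjoint and have area $\omega\eps^2$. Hence \eqref{area} yields
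\[
\fint_{\xi+Y}\kappa\eps\#F_n^y\dd y\le\frac\kappa\omega\sum_{\bv\in\mathcal V}\int_\Sigma|\nu\cdot\bv|\dd\Ha=\int_\Sigma\varphi(\nu)\dd\Ha .
\]
The points entering $a_e^y$ lie within distance $C\eps$ of every point of $\Diamond_e$, with $C$ depending on $\xi$. By Jensen's inequality and the continuity of translations in $L^2$,
\[
\fint_{\xi+Y}\|a^y-\gr f\|^2\dd y\le C\sup_{|z|\le C\eps}\|\nabla f(\cdot+z)-\nabla f\|_{L^2(\R^2)}^2+o(1)\le\eta_n^2
\]
for some positive $\eta_n\to0$. The term $o(1)$ accounts for the layer around $\partial\Omega$. We can thus choose $y=y_n$, outside the exceptional null set, such that
\[
\kappa\eps\#F_n^y+\eta_n^{-1}\|a^y-\gr f\|^2\le\int_\Sigma\varphi(\nu)\dd\Ha+\eta_n .
\]
Then $F_n:=F_n^{y_n}$ has the required properties.
\end{proof}

The next lemma is the only place where \eqref{geom} is used.

\begin{lemma}[Boundary values]\label{bdry}
Let $\phi\in SBV^2(\Omega)\cap L^\infty(\Omega)$ vanish on $\Omega\setminus\overline U$, and let $\theta>0$. Then $\phi$ has a recovery $(\phi_n,F_n)$ with $\phi_n=0$ at the clamped nodes and $\limsup_n\kappa\eps\#F_n\le\int_{S(\phi)}\varphi(\nu)\dd\Ha+2\theta$.
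\end{lemma}

\begin{proof}
Let $f:=\phi$ on $U$ and $f:=0$ on $\R^2\setminus U$. Let $\varrho$ be the measure $\varphi(\nu)\Ha$ restricted to $S(f)$, so that $\varrho(\Omega)=\int_{S(\phi)}\varphi(\nu)\dd\Ha$. By \eqref{geom}, there is an open set $O\supset\Omega\cup\overline{\partial_DU}$ with $\varrho(O)\le\varrho(\Omega)+\theta$. We claim that for each $p\in\overline U$ there are an open ball $O_p$ centered at $p$ and a vector $\xi_p$ such that, for large $n$ and all $y\in\xi_p+Y$,
\begin{equation}\label{shift}
x+\eps y\notin O_p\cap\overline U\ \text{ for all clamped nodes }x,\qquad(e+\eps y)\cap O_p\subset O\ \text{ for all bonds }e.
\end{equation}
If $p\in U$, take $O_p\Subset U$ and $\xi_p=0$. If $p\in\partial U$, then near $p$ the set $U$ is the subgraph of an $\ell$-Lipschitz function, with upward unit vector $\mathbf n$. Let $\Lambda>3(1+\ell)$. Near $p$, a shift by $\eps(\Lambda\mathbf n+z)$ with $|z|\le3$ maps $\R^2\setminus U$ into $\R^2\setminus\overline U$, and the opposite shift maps $U$ into $U$. For $p\in\overline{\partial_DU}$ we take a small ball $O_p\subset O$ and $\xi_p=\Lambda\mathbf n$. Every other $p\in\partial U$ lies on $\partial\Omega$, and has a neighborhood whose intersection with $\Omega$ is connected and misses $\partial U$. So $\Omega$ and $U$ coincide near $p$, and we take a small ball and $\xi_p=-\Lambda\mathbf n$. This proves the claim.

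Cover $\overline U$ by finitely many of these balls $O_1,\dots,O_J$. Choose disjoint compact sets $V_j\subset O_j$ with $\varrho(\R^2\setminus\bigcup_jV_j)\le\theta/J$. The open sets $O_j':=O_j\setminus\bigcup_{i\ne j}V_i$ still cover $\overline U$, and $\sum_j\varrho(O\cap O_j')\le\varrho(O)+\theta$. Let $\zeta_j\in C_c^\infty(O_j')$ with $\sum_j\zeta_j=1$ on $\overline U$. By \eqref{shift}, Lemma~\ref{sample} applies to $\zeta_jf$ with the shift $\xi_j$ and $\Sigma=S(\zeta_jf)\cap O$, and the samples vanish at the clamped nodes. Adding these recoveries proves the lemma.
\end{proof}

\subsection*{Jump transfer by decomposition}
From now on $t$ is fixed, and we write $K=K(t)$ and $L_n=L_n(t)$.

\begin{lemma}[Decomposition]\label{split}
Let $\phi\in SBV^2(\Omega)\cap L^\infty(\Omega)$, let $\theta>0$, and let a subsequence be given. Then there are finitely many open sets $N_i\Subset\Omega$, functions $h_i\in SBV^2(\R^2)\cap L^\infty(\R^2)$ with compact support in $N_i$, sets $E_i\subset U$ of finite perimeter, and sets $E_{i,n}\subset\mathcal N_n\cap U$ with the following properties. The function $\phi_0:=\phi-\sum_ih_i\chi_{E_i}$ satisfies
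\begin{equation}\label{split1}
\Ha\big(S(\phi_0)\setminus(S(\phi)\setminus K)\big)\le2\theta .
\end{equation}
Along a further subsequence, \eqref{cut1} holds for each $i$, and
\begin{equation}\label{split2}
\sum\nolimits_i\Ha(S(h_i))\le\theta,\qquad\limsup_n\sum\nolimits_i\eps\,\#(\partial E_{i,n}\setminus L_n)|_{N_i}\le\theta .
\end{equation}
\end{lemma}

\begin{proof}
Choose disjoint pieces $Z_1,\dots,Z_m\subset K$ with $\Ha(K\setminus\bigcup_iZ_i)\le\theta$, and extend $\phi$ by zero to $\R^2$. We treat the pieces one after another.

In suitable coordinates, $Z_i$ lies on $\Gamma=\{x_2=\gamma(x_1)\}$, and the side $+$ is $\{x_2>\gamma(x_1)\}$. The map $\rho(x):=(x_1,2\gamma(x_1)-x_2)$ is bi-Lipschitz, fixes $\Gamma$, and exchanges its two sides. Define
\[
f_i(x):=\big(\phi(x)-\phi(\rho(x))\big)\,{\rm sign}\big(x_2-\gamma(x_1)\big).
\]
Then $f_i\in SBV^2(\R^2)\cap L^\infty(\R^2)$, and both traces of $f_i$ on $\Gamma$ are equal to $\phi^+-\phi^-$. In particular, $\Ha(S(f_i)\cap Z_i)=0$.

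Let $E_i$ and $E_{i,n}$ be given by Lemma~\ref{cut} for $Z_i$ and the current subsequence. Let $N_i\Subset\Omega$ be the $r$-neighborhood of $Z_i$, where $r$ is less than half the distance between any two of the pieces and so small that
\[
\Ha\big((S(f_i)\cup\partial^*E_i)\cap(N_i\setminus Z_i)\big)\le\frac\theta m,\qquad\liminf_n\,\eps\,\#(\partial E_{i,n}\setminus L_n)|_{N_i}\le\frac\theta m .
\]
This is possible by \eqref{cut2}, and because $N_i\setminus Z_i$ decreases to the empty set as $r\to0$. Pass to a subsequence along which the lower limit is a limit. Set $h_i:=\zeta_if_i$, where $\zeta_i\in C_c^\infty(N_i)$ and $\zeta_i=1$ on $Z_i$.

After $m$ steps, \eqref{split2} holds. The sets $N_i$ are disjoint, so on $Z_i$ we have
\[
\phi_0^+=\phi^+-(\phi^+-\phi^-)=\phi^-=\phi_0^- .
\]
Thus $\phi_0$ does not jump on the pieces. Its other jumps lie in $S(\phi)\setminus K$, in $K\setminus\bigcup_iZ_i$, or in one of the sets $(S(f_i)\cup\partial^*E_i)\cap(N_i\setminus Z_i)$. This gives \eqref{split1}.
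\end{proof}

\subsection*{Construction of the competitors}

\begin{proof}[Proof of Theorem \ref{stab}]
Recall that
\[
\Gamma\text{-}\limsup_n\mathcal H_n^-(\chi,A)=\sup_{\eta>0}\,\limsup_n\,\inf_{\|\chi'-\chi\|_{L^1}<\eta}\mathcal H_n^-(\chi',A).
\]
So all three assertions bound upper limits. It suffices to prove them up to an error $C\theta$, for arbitrary $\theta>0$, along some subsequence of any given subsequence. In (i) and (ii) we may assume that $\phi:=\psi-g(t)$ is bounded, since truncating $\phi$ creates no jumps and the truncated gradients converge in $L^2$.

\emph{Step 1: The energy of a recovery, and proof of} (ii). Let $(\phi_n,F_n)$ recover $\phi$, with $\phi_n=0$ at the clamped nodes. Then $\psi_n:=g_n(t)+\phi_n$ is admissible at time $t$, and $(\psi_n,F_n)$ recovers $\psi$. By Lemma~\ref{lin}, $I_n(D^{F_n}\psi_n)\to\int_\Omega\Phi(\nabla\psi)\dd x$. For $t=0$, minimality and $\Psi\le\kappa$ give
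\[
\E_n(0)\le\E_n^0(\psi_n)\le I_n(D^{F_n}\psi_n)+\kappa\eps\#F_n ,
\]
and (ii) follows from Lemma~\ref{bdry}. For general $t$, we use $\Psi\le\kappa$ on $F_n$ and $\Psi(m\vee s)\le\Psi(m)+\Psi(s)$ on the other bonds. By \eqref{min},
\[
I_n(G_n(t))\le\E_n(\psi_n;t)-\lambda_n(t)\le I_n(D^{F_n}\psi_n)+\eps\sum_{e\in F_n}\big(\kappa-\Psi(m_e(t))\big).
\]
The bonds in $F_n\cap L_n$ contribute at most $(\kappa-\Psi(\eps^{-1/4}))\,\eps\#F_n$, which tends to zero. Hence (i) follows once we find a recovery, vanishing at the clamped nodes, with
\begin{equation}\label{goal}
\limsup_n\kappa\eps\,\#(F_n\setminus L_n)\le\int_{S(\phi)\setminus K}\varphi(\nu)\dd\Ha+C\theta .
\end{equation}

\emph{Step 2: Proof of} (i). Write $\phi=\phi_0+\sum_ih_i\chi_{E_i}$ as in Lemma~\ref{split}. Since $E_i\subset U$, the function $\phi_0$ vanishes on $\Omega\setminus\overline U$. Let $(\phi_{0,n},F_{0,n})$ be its recovery from Lemma~\ref{bdry}. Let $(h_{i,n},F_{i,n})$ be the recovery of $h_i$ from Lemma~\ref{sample}, with $\xi=0$ and $\Sigma=S(h_i)$. The sets $F_{i,n}':=F_{i,n}\cup(\partial E_{i,n})|_{N_i}$ are thin, by \eqref{split2} and because $L_n$ is thin. For large $n$ and $e\notin F_{i,n}'$,
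\[
D_e(h_{i,n}\chi_{E_{i,n}})=\chi_{E_{i,n}}(x_e)\,D_eh_{i,n}.
\]
Indeed, either $e\notin\partial E_{i,n}$, or $e\not\subset N_i$, in which case $h_{i,n}$ vanishes at both endpoints of $e$. By \eqref{cut1}, each component of the family $(\chi_{E_{i,n}}(x_e))_e$ converges to $\chi_{E_i}$ in measure on $\Omega$. Therefore $(h_{i,n}\chi_{E_{i,n}},F_{i,n}')$ recovers $h_i\chi_{E_i}$. Adding up, we see that
\[
\phi_n:=\phi_{0,n}+\sum\nolimits_ih_{i,n}\chi_{E_{i,n}},\qquad F_n:=F_{0,n}\cup\bigcup\nolimits_iF_{i,n}'
\]
is a recovery of $\phi$. It vanishes at the clamped nodes, since $E_{i,n}\subset U$. By \eqref{split2},
\[
\limsup_n\kappa\eps\,\#(F_n\setminus L_n)\le\int_{S(\phi_0)}\varphi(\nu)\dd\Ha+2\theta+\sum\nolimits_i\int_{S(h_i)}\varphi(\nu)\dd\Ha+\kappa\theta ,
\]
and \eqref{goal} follows from \eqref{split1} and \eqref{split2}.

\emph{Step 3: Proof of} (iii). Apply Lemma~\ref{split} to $\phi=\chi$, and set
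\[
\hat E_{i,n}:=\{\tilde\chi_{E_{i,n}}>1/2\},\qquad z_n:=\phi_0+\sum\nolimits_ih_i\chi_{\hat E_{i,n}}=\chi+\sum\nolimits_ih_i\big(\chi_{\hat E_{i,n}}-\chi_{E_i}\big).
\]
By \eqref{cut1}, $z_n\to\chi$ and $\nabla z_n\to0$ in $L^1(\Omega)$. For large $n$, the boundary of $\hat E_{i,n}$ near the support of $h_i$ consists of segments joining the midpoints of two sides of a triangle, both of which belong to $(\partial E_{i,n})|_{N_i}$. Such a segment has length $\eps/2$, and it lies in $K_n(t)$ if both sides are in $L_n$. Each bond meets at most two of these segments. So \eqref{split1} and \eqref{split2} give
\[
\limsup_n\Ha\big((S(z_n)\setminus K_n(t))\cap A\big)\le\Ha\big((S(\chi)\setminus K)\cap A\big)+4\theta .
\]
By the coarea formula, there are levels $c_n\in(\frac14,\frac34)$ such that $\chi_n:=\chi_{\{z_n>c_n\}}$ belongs to $P(\Omega)$ and $\Ha(S(\chi_n)\setminus S(z_n))\le2\|\nabla z_n\|_{L^1}\to0$. Then $\chi_n\to\chi$ in $L^1(\Omega)$, and the last estimate holds with $\chi_n$ in place of $z_n$. This proves (iii).
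\end{proof}

\end{document}
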